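# Automorphisms of 3-folds with Equal Dynamical Degrees: An Arakelov inequality and invariant foliations

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

We consider an automorphism $f$ of a smooth complex projective 3-fold $X$. Its dynamical degrees $\delta_1(f)$ and $\delta_2(f)$ are the spectral radii of $f^*$ on $H^{1,1}(X)$ and $H^{2,2}(X)$. We study the case where $f$ has positive entropy but is not cohomologically hyperbolic:

$$\delta:=\delta_1(f)=\delta_2(f)>1.\tag{0.1}$$

We say that $f$ preserves a *fibration* if it is semiconjugate, by a dominant rational map, to a birational map of a curve or a surface. A *distribution* is a saturated subsheaf of the tangent bundle $T_X$ of rank 1 or 2. It is a *foliation* if it is integrable. Otherwise it has rank 2 and is a contact structure outside a hypersurface, and we call it a *contact distribution*. An invariant fibration gives an invariant foliation.

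Guedj [G] asked whether the failure of cohomological hyperbolicity is always explained by an invariant fibration or foliation. Bedford and Kim [BK] found pseudo-automorphisms of blowups of ${\bf P}^3$ which satisfy (0.1). For the maps in their Theorem 1, $\delta$ is a Salem number and there is an invariant pencil of $K3$ surfaces. Bedford, Cantat and Kim [BCK] later found pseudo-automorphisms which satisfy (0.1) and have no invariant foliation at all. As far as we know, the question has remained open for automorphisms.

Here a *Salem number* is an algebraic integer $\delta>1$ which is conjugate to $\delta^{-1}$ and whose other conjugates, if any, lie on the unit circle.

**Theorem 1.** *Let $X$ be a smooth projective 3-fold with Kodaira dimension $\kappa(X)\neq0$, for instance a rational 3-fold. Let $f$ be an automorphism for which $\delta_1(f)=\delta_2(f)$ is a Salem number. Then $f$ preserves a foliation or a contact distribution. If $f$ preserves a rational 3-form up to a constant factor, then $f$ preserves a foliation.*

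This is the reverse of the situation on surfaces. There, an automorphism of positive entropy preserves a foliation only if it comes from a torus [CF].

Under (0.1) there are nef classes $\theta_\pm\ne0$ with $f^*\theta_\pm=\delta^{\pm1}\theta_\pm$. Their product $\gamma=\theta_+\theta_-$ is an invariant class of curves, which plays the role of the neutral direction of $f$. We write $K=K_X$, and we measure the slope of a sheaf by $\mu(\mathcal F)=c_1(\mathcal F)\cdot\gamma/{\rm rank}\,\mathcal F$. Thus $\mu(T_X)=-\frac13K\cdot\gamma$. The proof of Theorem 1 divides according to the sign of $K\cdot\gamma$, and our main result concerns the positive case. It needs no hypothesis on $X$ or on the arithmetic of $\delta$.

**Theorem 2.** *Suppose that (0.1) holds and that $K\cdot\gamma>0$. Then $T_X$ is unstable, and its maximal destabilizing subsheaf $\mathcal F$ is an invariant distribution with*

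$$\mu(\mathcal F)\ \ge\ -\tfrac14\,K\cdot\gamma.\tag{0.2}$$

*If $\mathcal F$ is not a foliation, then equality holds in (0.2), and $\mathcal F$ is a contact structure outside an invariant divisor $D$ with $D\cdot\gamma=0$.*

The constant $\frac14$ is sharp. Equality holds for families of abelian surfaces over compact Shimura curves, where (0.2) is the classical Arakelov inequality (see §4). In Theorem 2, however, no fibration is given in advance, and the distribution is produced by the dynamics.

**Theorem 3.** *Suppose that (0.1) holds. Then $f$ preserves a fibration in each of the following cases:*

*(i) $K\cdot\gamma<0$;*

*(ii) $K\cdot\gamma=0$, $X$ is rationally connected, and $\delta$ is a Salem number.*

A birational surface map whose dynamical degree is a Salem number is conjugate to an automorphism [BC]. It was shown in [BK], by example, that this fails in dimension 3. Theorem 1 shows that it must fail unless the map has an invariant geometric structure:

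**Theorem 4.** *Let $f$ be a birational map of ${\bf P}^3$ for which $\delta_1(f)=\delta_2(f)$ is a Salem number. If $f$ preserves no distribution, then $f$ is not birationally conjugate to an automorphism of a projective variety. If $f$ preserves a rational 3-form up to a constant factor, it suffices to assume that $f$ preserves no foliation.*

Earlier structure theorems for automorphisms of 3-folds use the minimal model program. Zhang [Z] reduced the study of maps without invariant fibrations to the rationally connected and Calabi–Yau cases. Lesieutre [L] showed that if $K\not\equiv0$, then an iterate of $f$ preserves a fibration or descends under a divisorial contraction. His method cannot be continued once flips appear. Restrictions on the number $\delta$ were obtained by Lo Bianco [LB], and obstructions to regularization for particular maps are given in [BK] and [Ku].

The proof of Theorem 2 does not use the minimal model program. It uses Simpson's Higgs bundle $\mathcal O\oplus T_X$ [S], with Donaldson's functional evaluated on the invariant current $T_+\wedge T_-$ and tested on metrics built from the iterates of $f$. For Theorem 3, case (i) is a standard application of bend and break, and case (ii) adapts the nonvanishing method of Lazić and Peternell [LP].

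These results fall short of a complete classification. When $K\cdot\gamma>0$ we obtain a distribution and not a fibration, and we have not excluded the contact alternative in the case of equality in (0.2). When $K\cdot\gamma=0$ we do not treat Calabi–Yau 3-folds, or degrees $\delta$ which are not Salem numbers.

The paper is arranged as follows. §1 gives the properties of $\gamma$ and of the current which represents it. Theorem 3 is proved in §2. In §3 we bound Donaldson's functional from below on this current, and in §4 we use the bound to prove Theorem 2. Theorems 1 and 4 are proved in §5.

## §1. The invariant current

We assume (0.1) throughout. Let $N^1(X)$ be the real Néron–Severi space. Fix an ample class $A$ and a Kähler form $\omega$ in $A$, and set $\omega_n=f^{n*}\omega$. We use $dd^c=\frac i{2\pi}\partial\bar\partial$, and $C$ denotes a constant which may change from line to line.

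By duality, $\delta_1(f^{-1})=\delta_2(f^{-1})=\delta$. The Perron–Frobenius theorem gives the nef classes $\theta_\pm\in N^1(X)$. Since $\delta_1^2>\delta_2$, a theorem of Truong [T] shows that $\delta$ is a simple eigenvalue of $(f^{\pm1})^*$ on $H^{1,1}$ and the only eigenvalue of maximal modulus. In particular $\|f^{n*}\|\le C\delta^{|n|}$ on $H^{1,1}$.

We have $\theta_\pm^2=0$, because $\delta^{\pm2}$ is not an eigenvalue on $H^{2,2}$. The Hodge index theorem on an ample surface gives $\gamma\cdot A>0$. With $\theta=\theta_++\theta_-$ we have

$$f^*\gamma=\gamma,\qquad\theta^2=2\gamma,\qquad\theta\cdot\gamma=0.$$

Since $\gamma$ is a product of nef classes, $\gamma\cdot Z\ge0$ for every effective divisor $Z$.

Harder–Narasimhan filtrations with respect to such a class exist and are unique [GKP]. Hence the filtration of $T_X$ is invariant under $f$.

By [DS], the classes $\theta_\pm$ contain positive closed currents $T_\pm$ with continuous potentials such that $f^*T_\pm=\delta^{\pm1}T_\pm$. We set

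$$T=T_++T_-,\qquad\Gamma=T_+\wedge T_-.$$

Then $f^*\Gamma=\Gamma$. We have $T\wedge T=2\Gamma$, since the positive currents $T_\pm\wedge T_\pm$ have class zero. Because the potentials are bounded, $\Gamma$ gives no mass to hypersurfaces. For smooth real functions we write

$$\langle du,dv\rangle=\int du\wedge d^cv\wedge\Gamma=-\int u\,dd^cv\wedge\Gamma,\qquad\|du\|^2=\langle du,du\rangle.$$

**Lemma 1.1.** *If $D\in N^1(X)$ and $D\cdot\gamma>0$, then $D+t\theta$ is big for large $t$.*

*Proof.* Write $D=A_1-A_2$ with $A_1$ and $A_2$ ample. Then

$$(t\theta+A_1)^3-3(t\theta+A_1)^2A_2=6t^2\,\gamma\cdot D+O(t),$$

which is positive for large $t$. Siu's criterion [La, Theorem 2.2.15] gives the result. $\square$

**Lemma 1.2.** *Let $w_n$ be smooth functions with $0\le w_n\le Cn$ and $\|dw_n\|^2=O(n)$. Then every weak limit $\Gamma'$ of $n^{-1}w_n\Gamma$ is closed. Further, there is $c\ge0$ such that $D\cdot\Gamma'=c\,D\cdot\gamma$ for all $D\in N^1(X)$.*

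*Proof.* By Cauchy–Schwarz, the mass of $n^{-1}dw_n\wedge\Gamma$ tends to zero, so $\Gamma'$ is closed. Since $0\le\Gamma'\le C\Gamma$ and $\theta$ is nef, we have $\theta\cdot\Gamma'=0$.

Let $Z=\{s=0\}$ be a prime divisor, and let $\Theta$ be the curvature form of a smooth metric on $\mathcal O(Z)$. Then

$$\Theta+dd^c\log(|s|^2+\epsilon)\ \ge\ \frac{\epsilon}{|s|^2+\epsilon}\,\Theta.$$

Since $\Gamma'$ has no mass on $Z$, letting $\epsilon\to0$ gives $Z\cdot\Gamma'\ge0$. By Lemma 1.1, $D\cdot\Gamma'\ge0$ whenever $D\cdot\gamma>0$. Thus the linear form $\Gamma'$ on $N^1(X)$ is a nonnegative multiple of $\gamma$. $\square$

These two lemmas do not involve $f$. They remain valid on any smooth projective $W$ with a birational morphism $\pi:W\to X$, if $\theta_\pm$ and $T_\pm$ are replaced by their pullbacks.

The next lemma is the place where we use the expansion of $f$. We set

$$u_n=\log\frac{(\omega+\omega_n)^3}{\omega^3},\qquad n\ne0,$$

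so that $0\le u_n\le C|n|$.

**Lemma 1.3.** *We have $\displaystyle\liminf_{|n|\to\infty}\frac1{|n|}\int u_n\,\omega\wedge\Gamma>0$.*

*Proof.* By symmetry we may take $n>0$. The metric $\omega+\omega_n$ is induced by the embedding $({\rm id},f^n)$ of $X$ in $X\times X$, so its Ricci form is at most $C(\omega+\omega_n)$. Hence $dd^cu_n\ge-C(\omega+\omega_n)$.

Let $S=T_-\wedge\omega$. The measure $\omega_n\wedge S$ has mass at most $C\delta^n$. Since $dd^cu_n\wedge S$ has integral zero, its total variation is also at most $C\delta^n$.

Given $\epsilon>0$, choose a smooth form $\beta\ge-\epsilon\omega$ in the nef class $\theta_+$. Then $T_+=\beta+dd^cv$ with $v$ continuous, and

$$T_+=\delta^{-n}\bigl(f^{n*}\beta+dd^c(v\circ f^n)\bigr).$$

Consider the positive measure $m_n=\delta^{-n}f^{n*}(\beta+\epsilon\omega)\wedge S$. Integrating by parts, we find

$$\int u_n\,\omega\wedge\Gamma=\int u_n\,T_+\wedge S\ \ge\ \int u_n\,dm_n-C\epsilon n-C\sup|v|.$$

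The mass of $m_n$ is at least $\gamma\cdot A$. Since $\omega_n\le e^{u_n}\omega$, we have $m_n\le C_\epsilon\delta^{-n}e^{u_n}\,\omega\wedge S$. Thus the $m_n$-measure of $\{u_n\le\frac n2\log\delta\}$ tends to zero. The lower limit in the lemma is therefore at least $\frac12(\gamma\cdot A)\log\delta-C\epsilon$, and $\epsilon$ is arbitrary. $\square$

## §2. Invariant fibrations

In this section we prove Theorem 3.

*Proof of Theorem 3(i).* For small $\epsilon>0$, the ample class $H=\theta+\epsilon A$ satisfies

$$H^3=O(\epsilon),\qquad-K\cdot H^2=-2K\cdot\gamma+O(\epsilon).$$

We apply the theorem of Miyaoka and Mori [Kol, II.5.8] to complete intersection curves in a rational class close to $H$. It shows that through a general point there is a rational curve $R$ with $H\cdot R\le C\epsilon$. Thus $A\cdot R\le C$ and $\theta\cdot R\le C\epsilon$. There are only finitely many classes of curves of bounded degree, so $\theta\cdot R=0$ when $\epsilon$ is small.

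Now consider the nef reduction of $\theta$ (see [BCE], and [Le] for real classes). This is an almost holomorphic map with connected fibers, unique up to birational equivalence. It contracts a curve through a very general point if and only if $\theta$ vanishes on that curve. Its image has dimension less than 3 because of the curves $R$, and greater than 0 because $\theta\ne0$. The condition $\theta\cdot R=0$ is equivalent to $\theta_+\cdot R=\theta_-\cdot R=0$, so it is invariant under $f$. Thus $f$ preserves this fibration. $\square$

For the rest of this section we assume the hypotheses of case (ii). Then ${\rm Pic}(X)$ is a lattice and $\chi(\mathcal O_X)=1$.

Let $V\subset{\rm Pic}(X)\otimes{\bf Q}$ be the kernel of $p(f^*)$, where $p$ is the minimal polynomial of $\delta$. The space $V_{\bf C}$ is a sum of eigenlines, one for each conjugate of $\delta$. These lines are permuted transitively by the Galois group, and two of them contain $\theta_+$ and $\theta_-$. No root of unity is an eigenvalue on $V$.

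**Lemma 2.1.** *For $B\in V\cap{\rm Pic}(X)$ we have $B\cdot\gamma=0$ and $\chi(K+B)=-1$.*

*Proof.* An invariant multilinear form vanishes on eigenvectors unless the product of their eigenvalues is 1. Thus $\gamma$, $K^2$ and $c_2(X)$ vanish on $V$.

No product of three conjugates of $\delta$ is equal to 1. Indeed, by Galois conjugation we may assume that the first is $\delta$. Comparing moduli, we see that the other two would have to be $\delta^{-1}$ and 1. Hence $B^3=0$.

Similarly, if $v$ and $v'$ are eigenvectors with reciprocal eigenvalues, then $K\cdot v\cdot v'$ is conjugate to a multiple of $K\cdot\gamma=0$. Hence $K\cdot B^2=0$. By Riemann–Roch, $\chi(K+B)=\chi(K)=-1$. $\square$

**Lemma 2.2.** *Every class of $V_{\bf R}$ which is sufficiently close to $\theta$ is pseudo-effective.*

*Proof.* Let $Y$ be a smooth very ample surface. The class $\theta|_Y$ is nef and big, so we may write it as the sum of an ample class and an effective ${\bf R}$-divisor $N$. If $R$ is a curve with $\theta\cdot R=0$, then $R$ is orthogonal to all of $V$, by Galois conjugation. We consider separately the finitely many components of $N$ and the other curves of $Y$. This shows that $(\theta+v)|_Y$ is nef and big for all small $v\in V_{\bf R}$.

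Let $B$ be an integral multiple of such a class. For $j\ge1$ and $m\ge0$, Kodaira vanishing gives $H^i(Y,K_Y+jY+mB)=0$ for $i>0$. Thus for $i\ge2$ the group $H^i(X,K+jY+mB)$ does not depend on $j\ge1$, and it vanishes by Serre's theorem. Therefore

$$h^0(K+Y+mB)\ \ge\ \chi(K+mB)+\chi(Y,K_Y+mB)=\tfrac12m^2B^2\cdot Y+O(m).$$

This is positive for large $m$, so $B$ is pseudo-effective. Real classes follow by taking limits. $\square$

**Lemma 2.3.** *There is an integer $p$ such that $H^0(X,\Omega_X^p\otimes B)\ne0$ for infinitely many $B\in V\cap{\rm Pic}(X)$.*

*Proof.* Choose positive closed currents in finitely many classes of $V_{\bf R}$ whose convex hull is a neighborhood of $\theta$. The current $T$ has no Lelong numbers. Taking convex combinations with $T$, we see that for small $v$ the class $\theta+v$ contains a positive current whose Lelong numbers are all at most $C|v|$.

By Dirichlet's theorem there are integral classes $B=t\theta+v$ in $V$ with $t\to\infty$ and $v\to0$. Writing $B=(t-1)\theta+(\theta+v)$, we obtain a singular metric on $B$ with positive curvature and small Lelong numbers. By Skoda's theorem its multiplier ideal is trivial.

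The hard Lefschetz theorem of Demailly, Peternell and Schneider [DPS] then gives surjections

$$H^0(X,\Omega_X^{3-q}\otimes B)\to H^q(X,K+B),\qquad 0\le q\le3.$$

By Lemma 2.1, one of the groups on the right is nonzero. $\square$

*Proof of Theorem 3(ii).* Suppose first that $T_X$ is unstable. Its maximal destabilizing subsheaf is then an invariant distribution of positive slope. By the theorem of Campana and Păun [CP], such a subsheaf is a foliation with algebraic leaves, so we have an invariant fibration.

We may therefore assume that $T_X$ is semistable. Then each $\Omega^p_X$ is semistable of slope zero. Let $s_i:\mathcal O(-B_i)\to\Omega^p_X$ be the sections given by Lemma 2.3, and let $\mathcal G$ be the saturated subsheaf which they generate. We may assume that $s_1,\dots,s_r$ form a basis of $\mathcal G$ at the generic point. After reordering this basis, we have $s_1\wedge\dots\wedge s_{r-1}\wedge s_i\ne0$ for infinitely many $i$. We obtain effective divisors

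$$Z_i\sim\det\mathcal G+B_1+\dots+B_{r-1}+B_i.$$

By semistability $Z_i\cdot\gamma\le0$, so $\gamma$ vanishes on every component of $Z_i$.

The map $f$ permutes the prime divisors on which $\gamma$ vanishes. If there were only finitely many, an iterate of $f$ would fix the nonzero classes $B_i-B_j\in V$, which is impossible. So there are infinitely many, and they satisfy a linear relation in ${\rm Pic}(X)$.

Let $\mathbb K$ be the set of rational functions whose polar divisor has degree zero on $\gamma$. The zero divisor of a nonzero element of $\mathbb K$ also has degree zero, so $\mathbb K$ is a field. It is invariant under $f$, and we have just seen that $\mathbb K\ne{\bf C}$. It cannot contain three algebraically independent functions: the sum of their polar divisors would be big, and $\gamma$ is positive on big classes. Thus $\mathbb K$ is the function field of a curve or a surface, which gives the invariant fibration. $\square$

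## §3. Donaldson functionals

We first recall some standard facts from [Do], [Kob, Chapter VI] and [S]. They are usually stated for the square of a Kähler form, but the proofs of (3.1)–(3.3) use only that this form is closed and positive.

Let $E$ be a holomorphic bundle of rank $r$ with a smooth Hermitian metric $h_0$. All metrics below are smooth. We let $\Theta_h$ be the Chern curvature of $h$ multiplied by $\frac i{2\pi}$, and we use the distance

$$d(h,h')=\sup_X\|\log(h^{-1}h')\|.$$

For a positive closed $(2,2)$-current $S$, the functional $Q_S$ is defined by $Q_S(h_0)=0$ and

$$\frac d{ds}Q_S(h_s)=\int{\rm tr}(h_s^{-1}\dot h_s\,\Theta_{h_s})\wedge S.$$

It is the integral against $S$ of a smooth Bott–Chern form, and a change of $h_0$ changes it by a constant. For a line bundle we have

$$Q_S(e^uh_0)=\int u\,\Theta_{h_0}\wedge S+\tfrac12\int du\wedge d^cu\wedge S.\tag{3.1}$$

Let $0\to E'\to E\to E''\to0$ be an exact sequence of bundles, and let $h',h''$ be the metrics induced by $h$. Then

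$$Q_S(h)=Q_S(h')+Q_S(h'')+b(h)-b(h_0),\tag{3.2}$$

where $b(h)\ge0$ is the squared norm of the second fundamental form, integrated against $S$.

Now let $\phi$ be a Higgs field on $E$, possibly zero. We let $F_h$ denote the trace-free part of the curvature of the Hitchin–Simpson connection. We let $G_h$ denote the trace-free part of $\Theta_h+\frac i{2\pi}[\phi,\phi^{*h}]$, which is the $(1,1)$-component of $\frac i{2\pi}F_h$. We set

$$\mathcal M_S(h)=Q_S(h)-\tfrac1rQ_S(\det h)+\tfrac i{2\pi}\int{\rm tr}(\phi\wedge\phi^{*h}-\phi\wedge\phi^{*h_0})\wedge S.$$

The derivative of $\mathcal M_S$ is $\int{\rm tr}(h^{-1}\dot h\,G_h)\wedge S$, and $\mathcal M_S$ is convex along the geodesics $he^{s\xi}$. Hence

$$\mathcal M_S(h)\ \ge\ \mathcal M_S(h')-C\,d(h,h')\int|G_{h'}\wedge S|.\tag{3.3}$$

The *tautological* Higgs field on $\mathcal O\oplus T_X$ is zero on $T_X$, and it sends $1\in\mathcal O$ to the identity in $T_X\otimes\Omega^1_X$. A Higgs subsheaf which is not contained in $T_X$ has full rank.

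The class $\gamma$ lies on the boundary of the cone of polarizations, and the current $\Gamma$ is singular. Nevertheless, stability with respect to $\gamma$ gives a lower bound for $\mathcal M_\Gamma$.

**Proposition 3.1.** *Suppose that one of the following holds:*

*(a) $\phi=0$, and $E$ is semistable with respect to $\gamma$;*

*(b) $E=\mathcal O\oplus T_X$ with the tautological field, and every nonzero subsheaf of $T_X$ has slope less than $-\frac14K\cdot\gamma$.*

*Then for each $\epsilon>0$ there is a constant $C_\epsilon$ such that*

$$\mathcal M_\Gamma(h)\ge-\epsilon\,d(h,h_0)-C_\epsilon\quad\text{for all }h.$$

*Case (a) also holds on any smooth projective $W$ with a birational morphism to $X$.*

*Proof.* We do not use $f$, so the same argument applies on $W$.

Since $T$ has continuous potentials, there are smooth forms $T_j\ge-\epsilon_j\omega$ in the class $\theta$, with $\epsilon_j\to0$, whose potentials converge uniformly to that of $T$. Then $S_j=T_j+\epsilon_j\omega\ge0$, and $S_j^2\to2\Gamma$ weakly.

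Fix a large number $t$. The Kähler forms $\Omega_j=tT_j+\omega$ lie in the class $H=t\theta+A$, and $H^3$ is comparable to $t^2$. We discard finitely many $j$, so that

$$\Omega_j\ge tS_j\quad\text{and}\quad\Omega_j\ge\tfrac12\omega.$$

In what follows $C$ is independent of $t$ and $j$, while $C_t$ is independent of $j$.

*Step 1: A fixed Kähler form.* Let $\Omega'$ be one of the $\Omega_j$. We have $H^2=2t^2\gamma+2t\theta A+A^2$, and the degrees of the subsheaves of $E$ with respect to $\theta A$ and $A^2$ are bounded above.

In case (b), it follows that the Higgs bundle is $H$-stable for large $t$; here we use that the maximal slope with respect to $\gamma$ is attained. By Simpson's theorem [S] there is a metric $h_*$ with $G_{h_*}\wedge\Omega'^2=0$.

In case (a), it follows that the Harder–Narasimhan slopes $\mu_i$ of $E$ with respect to $H$ differ from the $H$-slope $\mu$ of $E$ by at most $Ct$. By the Atiyah–Bott formula [J], the infimum of $\int|\Lambda_{\Omega'}G_h|^2\,\Omega'^3$ is a universal constant times $\sum(\mu_i-\mu)^2/H^3$. This is at most $C$. By Cauchy–Schwarz there is a metric $h_*$ with $\int|G_{h_*}\wedge\Omega'^2|\le Ct$.

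In both cases, (3.3) gives

$$\mathcal M_{\Omega'^2}(h)\ge-Ct\,d(h,h_0)-C_t.\tag{3.4}$$

*Step 2: The heat flow.* Let $\Omega=\Omega_j$, and let $h_s$ solve $h^{-1}\dot h=-\Lambda_\Omega G_h$, starting from $h_0$. The solution exists for all $s\ge0$, and $\sup|\Lambda_\Omega G_{h_s}|$ is nonincreasing [S, §6]. Its initial value is at most $C$, because $\Omega\ge\frac12\omega$. Thus

$$d(h_s,h_0)\le Cs,\qquad\int_0^s\!\!\int|\Lambda_\Omega G|^2\,\Omega^3\,ds'=-c\,\mathcal M_{\Omega^2}(h_s),\tag{3.5}$$

where $c>0$ is a universal constant.

The Chern–Weil formula [S, §3] expresses $\int|F_h|^2_\Omega\,\Omega^3$ in terms of $\int|\Lambda_\Omega G_h|^2\,\Omega^3$ and the product of $H$ with the discriminant of $E$. Hence

$$\int|F_h|_\Omega^2\,\Omega^3\le C\int|\Lambda_\Omega G_h|^2\,\Omega^3+Ct.\tag{3.6}$$

Along the flow, this is at most $C_t$.

*Step 3: Comparison of the functionals.* We have $\Omega-\Omega'=dd^cv$ with $|v|\le C_t$, and $\Omega'\le C_t\Omega$. Let $\Psi$ be the $(1,1)$-form whose integral against $S$ is $\mathcal M_S(h)$. Then $dd^c\Psi$ is a constant multiple of the $(2,2)$-part of ${\rm tr}\,F_h^2-{\rm tr}\,F_{h_0}^2$. Integration by parts gives

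$$\bigl|\mathcal M_{\Omega^2}(h_s)-\mathcal M_{\Omega'^2}(h_s)\bigr|=\Bigl|\int v\,(\Omega+\Omega')\wedge dd^c\Psi\Bigr|\le C_t\Bigl(1+\int|F_{h_s}|_\Omega^2\,\Omega^3\Bigr)\le C_t.$$

By (3.4), the double integral in (3.5) is therefore at most $Cts+C_t$. We choose $s=C_t/t$, which is independent of $j$. At some time before $s$ the flow passes through a metric $g_j$ with

$$\int|\Lambda_\Omega G_{g_j}|^2\,\Omega^3\le Ct,\qquad d(g_j,h_0)\le C_t.$$

*Step 4: Passage to the limit.* By (3.6) we have $\int|G_{g_j}|_\Omega^2\,\Omega^3\le Ct$. Since $0\le tS_j\le\Omega$, Cauchy–Schwarz gives

$$\int|G_{g_j}\wedge S_j^2|\le Ct^{-2}\int|G_{g_j}|_\Omega\,\Omega^3\le Ct^{-2}\,(t\cdot t^2)^{1/2}=Ct^{-1/2}.$$

Applying (3.3) at $h_0$ shows that $\mathcal M_{S_j^2}(g_j)\ge-C_t$. Applying it at $g_j$ then shows that for every $h$,

$$\mathcal M_{S_j^2}(h)\ge-Ct^{-1/2}\,d(h,h_0)-C_t.$$

We fix $h$ and let $j\to\infty$. Since $t$ may be taken as large as we wish, the proposition follows. $\square$

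## §4. The Arakelov inequality

In this section we assume that $K\cdot\gamma>0$. To prove (0.2), we suppose to the contrary that

$$\mu(\mathcal G)<-\tfrac14K\cdot\gamma\quad\text{for every nonzero }\mathcal G\subset T_X.\tag{4.1}$$

We identify a Hermitian metric on $T_X$ with a positive $(1,1)$-form $\eta$. We take $\omega$ as the reference metric and write $Q=Q_\Gamma$. Let $\kappa$ be the curvature form which $\omega$ induces on $K$. By (3.1),

$$Q(\det\eta)=-\int u\,\kappa\wedge\Gamma+\tfrac12\|du\|^2,\qquad\text{where }u=\log(\eta^3/\omega^3).\tag{4.2}$$

We set

$$N(\eta)=Q(\eta)-\tfrac14Q(\det\eta).$$

For the metric $1\oplus\eta$ on $\mathcal O\oplus T_X$, the functional $\mathcal M_\Gamma$ is $N(\eta)$ plus a constant multiple of $\int(\eta-\omega)\wedge\Gamma$.

All the metrics that we use will satisfy $\eta\le\omega+\omega_n$ and $d(\eta,\omega)\le C|n|$. By the invariance of $\Gamma$ we have $\int(\omega+\omega_n)\wedge\Gamma=2A\cdot\gamma$, so the term $\int(\eta-\omega)\wedge\Gamma$ is bounded. Thus for these metrics Proposition 3.1(b) gives

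$$N(\eta)\ge-o(|n|).\tag{4.3}$$

**Lemma 4.1.** *We have $N(\omega_n)=0$. The function $J_n=\log(\omega_n^3/\omega^3)$ satisfies $\|dJ_n\|^2=o(n)$ as $n\to+\infty$.*

*Proof.* Since $f^*\Gamma=\Gamma$, we have $N(f^*\eta)-N(f^*\omega)=N(\eta)$. Hence $N(\omega_n)=nN(\omega_1)$ for all $n\in{\bf Z}$. Using (4.3) for both signs of $n$, we find $N(\omega_1)=0$.

Let $\eta$ be the midpoint of the geodesic from $\omega$ to $\omega_n$. Then $\eta\le\frac12(\omega+\omega_n)$, and $\log(\eta^3/\omega^3)=\frac12J_n$. By (4.2),

$$Q(\det\eta)=\tfrac12Q(\det\omega_n)-\tfrac18\|dJ_n\|^2.$$

The functional $N-\frac1{12}Q(\det)=Q-\frac13Q(\det)$ is convex. Therefore

$$N(\eta)\le\tfrac12N(\omega_n)-\tfrac1{96}\|dJ_n\|^2=-\tfrac1{96}\|dJ_n\|^2,$$

and the lemma follows from (4.3). $\square$

For $n>0$ we now consider the two metrics

$$\eta_n^+=\omega+\omega_n,\qquad\eta_n^-=(\omega^{-1}+\omega_n^{-1})^{-1}.$$

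Roughly speaking, $\eta_n^+$ enlarges $\omega$ in the expanded directions, and $\eta_n^-$ shrinks it in the contracted directions. We have $\eta_n^-\le\omega$ and $\det\eta_n^+\det\eta_n^-=\det\omega\det\omega_n$. Thus

$$w_n:=-\log\frac{(\eta_n^-)^3}{\omega^3}=u_n-J_n=u_{-n}\circ f^n,\qquad0\le w_n\le Cn.$$

**Lemma 4.2.** *We have $\|dw_n\|^2=o(n)$, and*

$$Q(\eta_n^-)=\tfrac14\int w_n\,\kappa\wedge\Gamma+o(n).\tag{4.4}$$

*Proof.* Consider the exact sequence

$$0\to T_X\to T_X\oplus T_X\to T_X\to0$$

given by the diagonal and the difference. The metric $\omega\oplus\omega_n$ induces $\eta_n^+$ on the subbundle and $\eta_n^-$ on the quotient. The reference metric $\omega\oplus\omega$ induces $2\omega$ and $\frac12\omega$, and its second fundamental form is zero. Since $Q(2\omega)+Q(\frac12\omega)=0$, formula (3.2) gives

$$Q(\eta_n^+)+Q(\eta_n^-)\le Q(\omega_n).$$

By (4.2) and the identity $J_n=u_n-w_n$, we have

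$$Q(\det\eta_n^+)+Q(\det\eta_n^-)=Q(\det\omega_n)+\langle du_n,dw_n\rangle.$$

Since $N(\omega_n)=0$, it follows that

$$N(\eta_n^+)+N(\eta_n^-)\le-\tfrac14\langle dJ_n+dw_n,dw_n\rangle\le\tfrac18\bigl(\|dJ_n\|^2-\|dw_n\|^2\bigr).$$

Both terms on the left satisfy (4.3). By Lemma 4.1 we conclude that $\|dw_n\|^2=o(n)$ and $N(\eta_n^-)=o(n)$. Formula (4.2) now gives (4.4). $\square$

**Lemma 4.3.** *We have $\displaystyle\liminf_{n\to\infty}\frac1n\int w_n\,\kappa\wedge\Gamma>0$.*

*Proof.* Since $f^{n*}\kappa=\kappa+dd^cJ_n$ and $\Gamma$ is invariant,

$$\int w_n\,\kappa\wedge\Gamma=\int u_{-n}\,\kappa\wedge\Gamma+\langle dw_n,dJ_n\rangle.$$

The last term is $o(n)$ by Lemmas 4.1 and 4.2.

We also have $\|du_{-n}\|=\|dw_n\|$, so Lemma 1.2 applies to the functions $u_{-n}$. Every weak limit of $n^{-1}u_{-n}\Gamma$ is therefore numerically equal to $c\gamma$ for some $c\ge0$. By Lemma 1.3, $c$ is bounded below by a positive constant. Since $K\cdot\gamma>0$, the lemma follows. $\square$

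*Proof of Theorem 2.* We first derive a contradiction from (4.1).

Choose a birational morphism $\pi:W\to X$, with $W$ smooth and projective, such that the Harder–Narasimhan filtration of $T_X$ extends to a filtration of $\pi^*T_X$ by subbundles. We do not need to lift $f$ to $W$. We keep the notation $\gamma$ and $\Gamma$ for the products of the pulled-back classes and currents on $W$.

The exceptional divisors of $\pi$ have degree zero on $\gamma$. Hence the graded pieces $E_i$ of the filtration are semistable, and they have the same slopes $\mu_i$ as on $X$. By (4.1),

$$-\mu_i>\tfrac14K\cdot\gamma\quad\text{for all }i.\tag{4.5}$$

Let $r_i$ be the rank of $E_i$. Let $h_{i,n}$ and $h_{i,0}$ be the metrics which $\eta_n^-$ and $\omega$ induce on $E_i$, and write $\det h_{i,n}=e^{-w_{i,n}}\det h_{i,0}$. Since $\eta_n^-\le\omega$, we have

$$0\le w_{i,n}\le Cn,\qquad\sum_iw_{i,n}=w_n\circ\pi.$$

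We apply (3.2) to each step of the filtration, and then Proposition 3.1(a) to each $E_i$. This gives

$$Q(\eta_n^-)\ \ge\ \sum_iQ(h_{i,n})-C\ \ge\ \sum_i\frac1{r_i}Q(\det h_{i,n})-o(n).$$

Let $\Theta_i$ be the curvature form of $\det h_{i,0}$, so that $\int\Theta_i\wedge\Gamma=r_i\mu_i$. By (3.1) and (4.4) we obtain

$$\sum_i\frac1{r_i}\Bigl(-\int w_{i,n}\,\Theta_i\wedge\Gamma+\tfrac12\|dw_{i,n}\|^2\Bigr)\ \le\ \tfrac14\int w_n\,\kappa\wedge\Gamma+o(n).\tag{4.6}$$

In particular $\|dw_{i,n}\|^2=O(n)$. By Lemma 1.2 on $W$, we may pass to a subsequence along which $n^{-1}w_{i,n}\Gamma$ converges to a closed current numerically equal to $c_i\gamma$, with $c_i\ge0$. Lemma 4.3 shows that $\sum c_i>0$.

We now drop the gradient terms in (4.6), divide by $n$, and pass to the limit. The result is

$$\sum_i(-\mu_i)\,c_i\ \le\ \tfrac14(K\cdot\gamma)\sum_ic_i,$$

which contradicts (4.5). This proves (0.2).

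Since $-\frac14K\cdot\gamma>\mu(T_X)$, the subsheaf $\mathcal F$ has rank 1 or 2. It is invariant because it is unique.

Suppose that $\mathcal F$ is not a foliation. Then it has rank 2, and it is the kernel of a twisted form $\alpha\in H^0(\Omega_X^1\otimes M^{-1})$, where $c_1(\mathcal F)=M-K$. Inequality (0.2) says that $2M\cdot\gamma\ge K\cdot\gamma$.

On the other hand, $\alpha\wedge d\alpha$ is a nonzero section of $K-2M$. Its zero divisor $D$ is invariant and effective, so $(K-2M)\cdot\gamma=D\cdot\gamma\ge0$. Hence $D\cdot\gamma=0$, and equality holds in (0.2). Outside $D$, the form $\alpha$ defines a contact structure. $\square$

*Remark.* The constant in (0.2) cannot be improved. Let $X\to B$ be a smooth universal family of abelian surfaces with quaternionic multiplication, over a compact Shimura curve of genus $g$. Let $f$ be multiplication by a unit of norm 1 and trace greater than 2. Then (0.1) holds, and $\gamma$ has positive degree $d$ on a fiber.

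The Hodge bundle is the sum of the two eigenbundles of $f$. Each has degree $g-1$, by the Arakelov equality for Shimura curves (see [VZ]). Thus $K\cdot\gamma=4(g-1)d$. The maximal destabilizing subsheaf is $T_{X/B}$, and its slope is $-(g-1)d=-\frac14K\cdot\gamma$.

## §5. Invariant foliations

*Proof of Theorem 1.* A variety of general type has a finite automorphism group, so $\kappa(X)\ne3$. If $\kappa(X)$ is 1 or 2, then the Iitaka fibration is invariant.

If $\kappa(X)=-\infty$, then $X$ is uniruled. In this case either its maximal rationally connected fibration is an invariant fibration, or $X$ is rationally connected.

If $X$ is rationally connected, we apply Theorem 3 when $K\cdot\gamma\le0$ and Theorem 2 when $K\cdot\gamma>0$. This proves the first statement.

For the second statement, let $\Phi\ne0$ be a rational 3-form with $f^*\Phi=c\Phi$, and suppose that $f$ preserves a contact distribution. Let $\alpha$ be a rational 1-form which defines it. Then

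$$f^*\alpha=a\alpha,\qquad\alpha\wedge d\alpha=g\Phi,$$

where $a$ and $g$ are nonzero rational functions. These equations imply that $c\cdot(g\circ f)=a^2g$. It follows that the rational 2-form

$$\sigma=d\alpha-\frac{dg}{2g}\wedge\alpha$$

satisfies $f^*\sigma=a\sigma$. Since $\alpha\wedge\sigma=g\Phi$, the form $\sigma$ is not zero. Its kernel is therefore an invariant foliation by curves. $\square$

*Proof of Theorem 4.* Suppose that $f$ is birationally conjugate to an automorphism of a projective variety. By functorial resolution of singularities, we may assume that this variety is smooth. It is rational, and the dynamical degrees are birational invariants, so Theorem 1 applies. Invariant distributions, foliations and rational 3-forms all pass from one birational model to another. Thus both statements follow from Theorem 1. $\square$
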